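# A short proof of finite propagation speed on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostrykin, Potthoff and Schrader proved that, on a metric graph whose vertex conditions have non-negative energy, the local energy of a wave decreases in backward light cones. It follows that waves travel with speed at most one. We prove their theorem by one application of the fundamental theorem of calculus on each edge. The local energy is never differentiated, and no cutoff or limiting argument is needed. The same identity gives finite propagation speed for all local self-adjoint vertex conditions and all $L^2$ data, a case their paper left open.

## 1. Introduction

### Previous results

Friedman and Tillich [FT] obtained finite propagation speed for their edge-based Laplacian, which corresponds to Kirchhoff vertex conditions. Schrader [Sch] used analytic properties of the scattering matrix. He treated every self-adjoint Laplacian on a star graph. On general graphs he needed a positivity assumption, and one of the two points had to lie on an infinite edge.

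The result we reprove is the main theorem of Kostrykin, Potthoff and Schrader [KPS, §4], stated below as Theorem 1. Theirs is the only proof of the full theorem that I know. They differentiate the energy contained in a shrinking ball. Because the ball changes shape as it shrinks, their proof needs:

- a description of the critical times, at which the boundary meets a vertex or boundary points coincide;
- normal derivatives and a Green formula on balls, for the non-critical times;
- a separate analysis of one-sided limits at the critical times;
- a scale of a priori estimates and an appendix to justify the differentiation.

There are also abstract criteria for finite propagation speed. Sikora [Si] and Coulhon–Sikora [CS] use a Phragmén–Lindelöf argument to show that it is equivalent to Davies–Gaffney bounds for the heat semigroup. McIntosh and Morris [MM] prove it for first-order systems by estimating iterated commutators. To apply these here, one would first have to prove the heat bounds or factor the operator. Their conclusions concern supports, and do not include the energy monotonicity in Theorem 1.

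### What is new

1. **A simpler proof of the whole of Theorem 1** (Section 3). At each point of the graph we integrate the energy flux in time, and then differentiate in space. The only geometric fact used is that the distance from a point is continuous and piecewise linear with slopes $\pm1$. The first three items above disappear, and the fourth becomes one paragraph.

2. **Removal of the sign condition** from the propagation statement (Theorem 2). The authors of [KPS] write in their introduction that they do not know how to treat the remaining Laplacians. I have not found Theorem 2 stated in the literature, although I expect that the abstract criteria could also be adapted to give it. Here it follows from the same identity and Gronwall's inequality.

Comparing energies on curved time slices, and sweeping out a cone with such slices, are classical ideas for hyperbolic equations in Euclidean space [CH, Ch. VI]. The vertex term in the energy is taken from [KPS]; for $\delta$-type vertices see also [Fu].

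Apart from calculus and the spectral theorem, we use only the self-adjointness of the graph Laplacian, which is already needed to state the theorem.

## 2. Setting and statements

Let $G$ be a connected metric graph with finitely many vertices and edges, and let $d$ be its path metric. Each edge is an interval $[0,\ell]$ or a half-line $[0,\infty)$. Loops and multiple edges are allowed. We write $B(p,r)$ for the closed ball and $\|\cdot\|$ for the norm of $L^2(G)$. Inner products are antilinear in the first argument.

A function $\phi$ on $G$ is a family of functions on the edges. At a vertex $v$, let $\phi(v)\in\mathbb C^{\deg v}$ be the vector of its end values. Let $\partial\phi(v)$ be the vector of its derivatives into the edges, whose entries are $\phi'(0)$ or $-\phi'(\ell)$. To say that $\phi$ vanishes at $v$ means $\phi(v)=0$.

A *local self-adjoint vertex condition* assigns to each vertex a subspace $\mathcal M_v\subset\mathbb C^{\deg v}\oplus\mathbb C^{\deg v}$ of dimension $\deg v$ such that
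$$
\langle a,\tilde b\rangle=\langle b,\tilde a\rangle
\qquad\text{for all }(a,b),(\tilde a,\tilde b)\in\mathcal M_v. \tag{1}
$$
The operator $L\phi=-\phi''$ is then self-adjoint [KS] on the domain
$$
D=\{\phi:\ \phi\in H^2\text{ on each edge, and }(\phi(v),\partial\phi(v))\in\mathcal M_v\text{ for all }v\}.
$$
For $\phi\in D$, put $q_v(\phi)=\langle\phi(v),\partial\phi(v)\rangle$. This is real by (1). Integration by parts gives
$$
\langle\phi,L\phi\rangle=\|\phi'\|^2+\sum_v q_v(\phi). \tag{2}
$$
The sign condition of [KPS] is
$$
\langle a,b\rangle\ge0\qquad\text{for all }v\text{ and all }(a,b)\in\mathcal M_v. \tag{P}
$$
Under (P) we have $q_v\ge0$, so $L\ge0$. In general $L$ is bounded below, by (2) and Lemma 4 below.

The wave with Cauchy data $f,g\in L^2(G)$ is
$$
u(t)=\cos(t\sqrt L)\,f+\frac{\sin(t\sqrt L)}{\sqrt L}\,g .
$$
Dots denote time derivatives, and primes denote derivatives along edges. We call the data *regular* if $f\in\operatorname{Dom}L^2$ and $g\in\operatorname{Dom}|L|^{3/2}$.

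Fix $p\in G$ and $t_0>0$. For $0\le t\le t_0$, put $B_t=B(p,t_0-t)$. For regular data, the *local energy* is
$$
e(t)=\frac12\int_{B_t}\bigl(|\dot u(t,x)|^2+|u'(t,x)|^2\bigr)\,dx+\frac12\sum_{v\in B_t}q_v(u(t)). \tag{3}
$$

**Theorem 1** (Kostrykin–Potthoff–Schrader). *Assume (P), and let the data be regular. Then $e$ is non-negative and non-increasing on $[0,t_0]$. If $f$ and $g$ vanish on $B(p,t_0)$, then $u$ vanishes on the cone*
$$\{(t,x):\ 0\le t\le t_0,\ d(p,x)\le t_0-t\}.$$

**Theorem 2.** *Take any local self-adjoint vertex condition. If $f,g\in L^2(G)$ vanish almost everywhere on $B(p,t_0)$, then for every $|t|\le t_0$ the function $u(t)$ vanishes almost everywhere on $B(p,t_0-|t|)$.*

**Comparison with the notation of [KPS].** There $L=-\Delta_{\mathcal M}$ with $\mathcal M=\bigoplus_v\mathcal M_v$, and regular data are those in $H^4_{\mathcal M}\times H^3_{\mathcal M}$. Their matrix $\Omega_{\mathcal M}$ is the compression of the map $(a,b)\mapsto(b,0)$ to $\mathcal M$. Its quadratic form on $\mathcal M$ is $\sum_v\langle a_v,b_v\rangle$, so their hypothesis $\Omega_{\mathcal M}\ge0$ is exactly (P). Their $\Omega_t$ keeps the summands with $v\in B_t$, so their local energy is exactly (3). Locality is a standing assumption in [KPS], and is needed to define $\Omega_t$.

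## 3. Proof of Theorem 1

Steps 1 and 2 hold for all regular data and do not use (P).

### Step 1. The conservation law

On the spectrum of $L$, the $k$-th time derivatives of $\cos(t\sqrt\lambda)$ and $\sin(t\sqrt\lambda)/\sqrt\lambda$ are $O((1+|\lambda|)^{k/2})$ and $O((1+|\lambda|)^{(k-1)/2})$ respectively, locally uniformly in $t$. The spectral theorem and dominated convergence therefore give $u\in C^2(\mathbb R;D)$, where $D$ carries the graph norm, and $\ddot u=u''$. On a compact subinterval $I$ of a closed edge,
$$\|\phi\|_{C^1(I)}\le c_I(\|\phi\|+\|\phi''\|),$$
because $\phi$ is an affine function plus a double primitive of $\phi''$. Hence $u\in C^2(\mathbb R;C^1(I))$. Since $u''=\ddot u$, the function $u$ is $C^2$ in $(t,x)$ on each edge, up to its ends.

Define the energy density, the flux and the vertex energies by
$$
\varepsilon=\tfrac12\bigl(|\dot u|^2+|u'|^2\bigr),\qquad
j=\operatorname{Re}\bigl(\overline{\dot u}\,u'\bigr),\qquad
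m_v(t)=\tfrac12q_v(u(t)).
$$
On each edge, $\ddot u=u''$ gives
$$
\dot\varepsilon=j'. \tag{4}
$$
Both $u(t)$ and $\dot u(t)$ lie in $D$, so (1) gives $\langle u,\partial\dot u\rangle=\langle\partial u,\dot u\rangle$ at each vertex. Thus
$$
\dot m_v(t)=\operatorname{Re}\langle\dot u(t,v),\partial u(t,v)\rangle
=\sum_{\text{edges starting at }v}j(t,0)\;-\sum_{\text{edges ending at }v}j(t,\ell). \tag{5}
$$

### Step 2. Energy on a curved time slice

**Lemma 3.** *Let $\tau$ be a continuous, piecewise linear real function on the metric space $G$, equal to a constant $s$ outside a bounded set. Then*
$$
\int_G\Bigl[\varepsilon(\tau(x),x)+\tau'(x)\,j(\tau(x),x)-\varepsilon(s,x)\Bigr]dx
+\sum_v\Bigl[m_v(\tau(v))-m_v(s)\Bigr]=0. \tag{6}
$$

*Proof.* On each edge put
$$J(x)=\int_s^{\tau(x)}j(r,x)\,dr .$$
This function is continuous and piecewise $C^1$, and it vanishes far out on the half-lines. By Leibniz's rule and (4), the integrand in (6) is $J'(x)$. So the integral is the sum of the end terms $J(\ell)$ and $-J(0)$ over all edges. By (5), the end terms at a vertex $v$ add up to
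$$-\int_s^{\tau(v)}\dot m_v(r)\,dr=m_v(s)-m_v(\tau(v)).\qquad\square$$

### Step 3. Choice of the slice

Let $T(x)=t_0-d(p,x)$, so that $B_t=\{T\ge t\}$. On an edge, $d(p,x)$ is the minimum of at most three functions, of the forms $c+x$, $c-x$ and $|x-c|$. Hence $T$ is piecewise linear with slopes $\pm1$.

Given $0\le s<t\le t_0$, apply Lemma 3 to
$$\tau=\min\bigl(t,\max(s,T)\bigr).$$
This function equals $t$ on $B_t$, equals $T$ on $B_s\setminus B_t$, and equals $s$ outside $B_s$. Both brackets in (6) vanish outside $B_s$. Inside $B_s$, the subtracted terms add up to $e(s)$, and the other terms contribute $e(t)$ on $B_t$. Since $\varepsilon+T'j=\frac12|\dot u+T'u'|^2$, identity (6) reads
$$
e(s)-e(t)=\frac12\int_{B_s\setminus B_t}\bigl|\dot u+T'u'\bigr|^2(T(x),x)\,dx
+\sum_{v\in B_s\setminus B_t}m_v(T(v)). \tag{7}
$$
Under (P) every $m_v$ is non-negative. So $e\ge0$ by (3), and $e(s)\ge e(t)$ by (7).

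Now suppose that $f$ and $g$ vanish on $B_0$. Then $e(0)=0$, so $e\equiv0$. By (3) and continuity on each edge, $\dot u(r,x)=0$ whenever $0\le r<T(x)$. Therefore
$$u(t,x)=f(x)+\int_0^t\dot u(r,x)\,dr=0\qquad\text{for }0\le t\le T(x).$$
This proves Theorem 1. $\blacksquare$

## 4. Proof of Theorem 2

Without (P) the vertex energies may be negative. We control them with the following standard bounds (compare [Ku]).

**Lemma 4.** *There are constants $K,C>0$ such that:*

*(a) $|\langle a,b\rangle|\le K|a|^2$ for all $v$ and all $(a,b)\in\mathcal M_v$;*

*(b) $K\sum_v|\phi(v)|^2\le\|\phi'\|^2+C\|\phi\|^2$ for every $\phi$ that is $H^1$ on each edge.*

*Proof.* (a) On the space of first components of elements of $\mathcal M_v$, choose a linear map $\Lambda_v$ with $(a,\Lambda_va)\in\mathcal M_v$. For $(a,b)\in\mathcal M_v$, (1) gives $\langle a,b\rangle=\langle\Lambda_va,a\rangle$. Take $K>\max_v\|\Lambda_v\|$.

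(b) Choose $\delta>0$ smaller than half of every edge length, with $2K\delta\le1$. For $0\le x\le\delta$, the Cauchy–Schwarz inequality gives
$$|\phi(0)|^2\le2|\phi(x)|^2+2\delta\int_0^\delta|\phi'|^2 .$$
Average over $x\in[0,\delta]$ and sum the corresponding inequalities over all edge ends. This gives (b) with $C=2K/\delta$. $\square$

*Proof of Theorem 2.* Replacing $g$ by $-g$ reverses time, so we consider only $t\ge0$. For fixed $t$, the map $(f,g)\mapsto u(t)$ is bounded in $L^2$. By density we may assume that $f$ and $g$ are smooth, with compact supports disjoint from $B_0$ and from the vertices. Such data are regular.

Put $h=\max(T,0)$. For $0\le\theta<1$, define
$$U_\theta(x)=u(\theta h(x),x)-f(x).$$
On each edge $U_\theta$ is continuous and piecewise $C^1$. It vanishes outside $B_0$, and it equals $u(\theta h(x),x)$ on $B_0$.

Apply Lemma 3 with $\tau=\theta h$ and $s=0$. Again both brackets vanish outside $B_0$. On $B_0$ we have $\varepsilon(0,x)=0$ and $m_v(0)=0$. Moreover $|\tau'|=\theta$ and $U_\theta'=u'+\tau'\dot u$ almost everywhere on $B_0$. So, on the slice over $B_0$,
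$$
2(\varepsilon+\tau'j)=|U_\theta'|^2+(1-\theta^2)|\dot u|^2 . \tag{8}
$$
Lemma 4(a) gives $2m_v(\tau(v))\ge-K|U_\theta(v)|^2$ for $v\in B_0$. Hence (6) and Lemma 4(b) yield
$$
(1-\theta^2)\int_{B_0}|\dot u(\theta h(x),x)|^2dx
\;\le\; K\sum_v|U_\theta(v)|^2-\|U_\theta'\|^2
\;\le\; C\|U_\theta\|^2 .
$$
Since $\partial_\theta U_\theta(x)=h(x)\,\dot u(\theta h(x),x)$ and $0\le h\le t_0$, it follows that
$$
\frac{d}{d\theta}\|U_\theta\|^2
\le2\|U_\theta\|\,\|\partial_\theta U_\theta\|
\le2t_0\sqrt{\frac{C}{1-\theta^2}}\;\|U_\theta\|^2 .
$$
As $U_0=0$, Gronwall's inequality gives $U_\theta=0$ for all $0\le\theta<1$. Thus $u(t,x)=0$ whenever $0\le t<T(x)$. For fixed $t$, this covers all but finitely many points of $B_t$. $\blacksquare$

## 5. Remarks

**Supports.** Let $S=\operatorname{supp}f\cup\operatorname{supp}g$. Applying Theorem 2 at each $p$ with $d(p,S)>|t|$ gives
$$\operatorname{supp}u(t)\subset\{x:\ d(x,S)\le|t|\}.$$
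In particular, the kernel of $\sin(t\sqrt L)/\sqrt L$ is supported in $\{(x,y):d(x,y)\le|t|\}$.

**Mass.** Both theorems hold for the Klein–Gordon equation $\ddot u=u''-\mu^2u$, with $\mu$ real. Add $\frac12\mu^2|u|^2$ to the energy density, both in $\varepsilon$ and in $e$. Then (4), (5) and (6) are unchanged, while (7) and (8) gain a non-negative term on the right. This gives the causality statement studied in [Sch] without restrictions on the spectrum or on the position of the two points.

**Locality cannot be dropped.** Take $[0,1]$ with its ends regarded as different vertices, and impose periodic conditions. Then $\Omega_{\mathcal M}=0$, but a pulse leaving at $0$ re-enters immediately at $1$. For the analogous role of locality for point interactions in $\mathbb R^3$, see [KP].
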